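\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\qed\bigskip}

\title{Planar Circular-Arc Drawings\\ with Optimal Angular Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We show that one circular arc per edge suffices to draw any planar graph
without crossings so that all angles at each vertex $v$ are at least
$\pi/\deg v$. More generally, every angle can be given at least half of an
arbitrarily prescribed target. The factor of one half cannot be improved, even
for planar 3-trees. The worst-case angular resolution of planar circular-arc
drawings of maximum degree $d$ is therefore $\pi/d+O(1/d^2)$. Our proof starts
from a M\"obius-invariant drawing, defined by an ideal polyhedron in hyperbolic
space, and deforms it while each vertex redistributes half of its angle to keep
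the drawing from collapsing.
\end{abstract}

\section{Introduction}

The \emph{angular resolution} of a graph drawing is the smallest angle between
two edges at a common vertex. At a vertex of degree $d$ it cannot exceed
$2\pi/d$. Drawings that reach this limit at every vertex, with a single
circular arc for each edge, are called \emph{Lombardi drawings}~\cite{DEGKN}.
Eppstein~\cite{Epp12} used circle packing and hyperbolic geometry to find
planar Lombardi drawings of all planar graphs of maximum degree three. For
larger degrees such drawings may fail to exist, even for 4-regular graphs,
planar 3-trees, and series-parallel graphs~\cite{DEGKLN,Epp12,Epp21}. This
leaves the question of how much angular resolution one arc per edge can
guarantee for an arbitrary planar graph.

Much more is known about the neighboring drawing styles. With straight edges,
Malitz and Papakostas~\cite{MP} obtained planar drawings of resolution
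$\Omega(7^{-d})$, where $d$ is the maximum degree. Garg and Tamassia~\cite{GT}
showed that $\Omega(1/d)$ is impossible for straight edges, and
Miyata~\cite{Miy} improved their upper bound to $O((\log d)^\epsilon/d^{3/2})$.
With two arcs per edge, Cheng, Duncan, Goodrich, and Kobourov~\cite{CDGK}
achieved resolution $\Omega(1/d)$, and the same order is attainable with
polylines~\cite{CDGK,GM}. For one arc per edge, Cheng et al.\ proved that good
resolution can require exponential area, and Aichholzer et al.~\cite{AAACJR}
showed how to optimize the arcs of a triangulation whose vertices are already
placed. To our knowledge, however, no published guarantee for one arc per edge
in general planar graphs improves on the exponentially small straight-line
bound, even when the area is unrestricted.

In this paper we answer the question, including the leading constant. Every
plane graph has a planar drawing with one arc per edge in which all angles at
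each vertex $v$ are at least $\pi/\deg v$. Conversely, there are planar 3-trees
of maximum degree $d$ whose best resolution is at most $\pi/(d-9)+\epsilon$,
for every $\epsilon>0$. Thus a single arc always achieves half of the perfect
angular resolution, and no larger fraction is possible in general.

Our method builds on two ideas from~\cite{Epp12}. A system of circles
determines, through three-dimensional hyperbolic geometry, an arc drawing whose
angles are known in advance. And since such drawings are preserved by M\"obius
transformations, highly connected pieces of a graph may be drawn separately and
then fitted together. We use the first idea to obtain an initial drawing of a
4-connected triangulation, and then deform its angles toward the ones we want.
The deformation can only break down if a cluster of vertices shrinks to a
point, which forces a certain sum of angles to be at most $2\pi$. We prevent
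this by letting every vertex keep an angle of $\pi$ in reserve, to be spent
wherever its neighbors are crowding together. Each cluster has two vertices
whose reserves count toward the sum, and this is the source of the factor of
one half. The second idea then handles separating triangles.

\section{Preliminaries}

\subsection{M\"obius transformations and arc drawings}

We draw graphs on the sphere $\mathbb{C}\cup\{\infty\}$, and count line
segments and rays as circular arcs. A \emph{M\"obius transformation} is a map
$z\mapsto(az+b)/(cz+d)$ with $ad\ne bc$. These maps preserve arcs, angles, and
orientation, and exactly one of them takes any three distinct points to any
other three. An \emph{arc drawing} of a plane graph is a crossing-free drawing
with the given embedding in which each edge is one circular arc. Sending a
point of the outer face to $\infty$ converts a drawing on the sphere into a
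bounded drawing in the plane with the same angles.

A \emph{corner} is the wedge between two consecutive edges at a vertex. An
\emph{angle assignment} gives a real number to each corner, with sum $2\pi$
around each vertex. A \emph{triangulation} is a simple plane graph all of whose
faces, including the outer one, are triangles. With $n$ vertices it has $3n-6$
edges and $6n-12$ corners, so its angle assignments form an affine space of
dimension $5n-12$.

Let $Z$ be a set of vertices of a triangulation. The corner at $v$ of a face
$uvw$ is \emph{cut} by $Z$ if either $v\in Z$ and $u,w\notin Z$, or $v\notin Z$
and $u,w\in Z$. For an angle assignment $\alpha$, we write $L_\alpha(Z)$ for
the total angle of the corners cut by $Z$.

\subsection{Arc triangles}

An \emph{arc triangle} is a region bounded by a simple closed curve made of
three arcs, with interior angles in $(0,2\pi)$. We list its vertices $a,b,c$ in
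the order that keeps the region on the left. Its \emph{circumdisk} is the disk
to the left of the circle through $a,b,c$, traversed in this order. Viewing the
circumdisk as a model of the hyperbolic plane, the three hyperbolic lines
joining $a$, $b$, and $c$ bound an \emph{ideal triangle}, whose angles are
zero.

If the angles at $a,b,c$ are $A,B,C$, we define the \emph{bulge} of side $ab$
to be $\psi_{ab}=(A+B-C)/2$, and similarly for the other sides. Each angle is
then the sum of the bulges of its two sides. We call $(A,B,C)$ \emph{feasible}
if all three angles lie in $(0,2\pi)$ and all three bulges lie in
$(-\pi/2,3\pi/2)$. The following characterization is due to Eppstein,
Frishberg, and Osegueda~\cite{EFO}; we include a proof in the form that we need.

\begin{lemma}
\label{lem:triangle}
An arc triangle with given distinct vertices and given angles exists if and
only if the angles are feasible. It is unique, and is obtained from the ideal
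triangle by rotating each side outward about its endpoints through its bulge.
\end{lemma}

\begin{proof}
Normalize so that $a=0$, $b=1$, and $c=\infty$. The circumdisk is then the
upper halfplane. In an arc triangle, side $ab$ avoids $\infty$, so it leaves
$0$ in direction $\pi/2-\psi$ for a unique $\psi\in(-\pi/2,3\pi/2)$. It is the
side of the ideal triangle rotated outward through $\psi$, and it turns through
a total angle of $2\psi-\pi$. The other two sides are rays. Truncating the
triangle by a large circle shows that the finite part of its boundary turns
through a total angle of $\pi-C$. Hence
\[
(\pi-A)+(2\psi-\pi)+(\pi-B)=\pi-C,
\]
and $\psi=\psi_{ab}$. By symmetry the same holds for the other sides. This
proves necessity and uniqueness.

Conversely, rotate the sides of the ideal triangle through the bulges of a
feasible triple. Side $ca$ becomes the ray from $0$ in direction
$\sigma_0=\pi/2+\psi_{ca}\in(0,2\pi)$. Side $bc$ becomes the ray from $1$ in
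direction $\sigma_1=\pi/2-\psi_{bc}\in(-\pi,\pi)$. These rays cannot meet on
the real axis. They meet above it only if $\sigma_0<\sigma_1$, and below it
only if $\sigma_0-2\pi>\sigma_1$. Both cases are excluded, because
$\sigma_0-\sigma_1=C\in(0,2\pi)$. By symmetry, any two sides meet only at their
common vertex. So the sides form a simple closed curve, and the region on its
left has angles $A,B,C$.
\end{proof}

In particular, arc triangles with the same angles are M\"obius equivalent, and
an arc triangle depends continuously on its vertices and angles. The feasible
triples form a convex set. This set contains $(0,\pi]^3$ and, by taking
complements of triangles, also $[\pi,2\pi)^3$. We call an angle assignment
\emph{feasible} if its triple on every face is feasible.

\begin{lemma}
\label{lem:glue}
Place the vertices of a triangulation at distinct points, and represent its
edges by arcs. Suppose that the arcs of each face have an arc triangle on their
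left, and that the angles of these triangles sum to $2\pi$ at every vertex.
Then the result is an arc drawing.
\end{lemma}

\begin{proof}
Map each face homeomorphically onto its arc triangle, consistently along the
edges. The resulting map from the sphere to itself is a local homeomorphism
inside faces, across edges, and (by the angle sums) at vertices. It is
therefore a covering map, and so a homeomorphism.
\end{proof}

Given an angle assignment $\alpha$, let $\theta(e)$ be the sum of the bulges of
edge $e$ in its two faces. If $e$ leaves a vertex set $Z$, then in each of its
faces it is a side of exactly one corner cut by $Z$. Both sides of a cut corner
leave $Z$. Therefore
\begin{equation}
\label{eq:cut}
L_\alpha(Z)=\sum_{e\text{ leaving }Z}\theta(e).
\end{equation}

\subsection{Ideal polyhedra}

We regard the sphere as the boundary at infinity of hyperbolic space. An
\emph{ideal polyhedron} is the hyperbolic convex hull of finitely many points
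of the sphere, not all on one circle. The plane of each face cuts off a
\emph{face disk} of the sphere, which has the vertices of that face on its
boundary and no vertices inside. The disks of two adjacent faces differ by a
rotation about the endpoints of their common edge, through the exterior
dihedral angle of that edge. We use two known results.
\begin{itemize}
\item Rivin~\cite{Riv} proved that the exterior dihedral angles of an ideal
polyhedron lie in $(0,\pi)$, sum to $2\pi$ around each vertex, and sum to more
than $2\pi$ along every other simple cycle of the dual graph. He also proved
that the graph and these angles determine the polyhedron up to isometry.
\item Dillencourt and Smith~\cite{DS} proved that every 4-connected planar
graph is the graph of a convex polyhedron inscribed in a sphere. In the Klein
model, this is an ideal polyhedron. The same is clearly true of $K_4$.
\end{itemize}

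\subsection{Topological degree}

We need one standard consequence of Brouwer degree theory~\cite{Dei}. Let
$U\subset\mathbb{R}^k$ be open, and let $f:U\times[0,1]\to\mathbb{R}^k$ be
continuous, with a compact set of zeros. Suppose that $f(\cdot,0)$ has exactly
one zero, and is injective near it. Then $f(\cdot,0)$ has degree $\pm1$, and by
homotopy invariance $f(\cdot,1)$ also has a zero.

\section{Drawings from ideal polyhedra}

Let $H$ be either $K_4$ or a 4-connected triangulation, with $n$ vertices. We
obtain an initial drawing of $H$ as follows:
\begin{itemize}
\item Realize $H$ as an ideal polyhedron, reflected if necessary to match the
given embedding. Let $\theta_0(e)$ be the exterior dihedral angle at edge $e$.
\item Place each vertex of $H$ at the corresponding point of the sphere.
\item Draw each edge $e$ as the arc that bisects the intersection of its two
face disks. This arc is the side of either adjacent ideal triangle, rotated
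outward through $\theta_0(e)/2$.
\end{itemize}
Each arc is the trace at infinity of part of the bisector of two face planes.
This is the construction that Eppstein~\cite{Epp12} applied to medial graphs,
where all the circles cross at right angles. In our setting the corner between
edges $e$ and $e'$ receives the angle $(\theta_0(e)+\theta_0(e'))/2$. Let
$\alpha_0$ denote this angle assignment. Some of its angles may be very small;
what matters to us is that they determine the drawing.

\begin{lemma}
\label{lem:start}
The construction gives an arc drawing with angles $\alpha_0$, and
$L_{\alpha_0}(Z)>2\pi$ whenever $2\le|Z|\le n-2$. For each assignment $\alpha$
sufficiently close to $\alpha_0$, any two arc drawings of $H$ with angles
$\alpha$ are M\"obius equivalent.
\end{lemma}

\begin{proof}
All angles of $\alpha_0$ lie in $(0,\pi)$, so the first claim follows from
Lemmas~\ref{lem:triangle} and~\ref{lem:glue}. The edges leaving $Z$ are dual to
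a disjoint union of simple cycles. This union is not a single cycle around one
vertex, so the second claim follows from~\eqref{eq:cut} and Rivin's
inequalities.

If $\alpha$ is close to $\alpha_0$, all of its bulges lie in $(0,\pi/2)$. In a
drawing with angles $\alpha$, each face therefore contains its ideal triangle.
The two ideal triangles beside an edge $e$ are separated by a lune of angle
$\theta(e)$, which contains no vertices other than the endpoints of $e$. We
show that no closed circumdisk of a face contains a fourth vertex, by the usual
argument for Delaunay triangulations.

Suppose that $p$ is such a vertex, and send $p$ to $\infty$. Among the faces
that do not have $p$ as a vertex but contain it in their closed circumdisk,
choose a face $F$ whose circumcircle has the smallest radius. (A line has
infinite radius.) The point $p$ lies beyond some side $qr$ of the ideal
triangle of $F$. Let $\varphi\in(0,\pi/2]$ be the angle between this side and
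the arc from $q$ to $r$ through $p$. The radius of the circumcircle is
$|q-r|/(2\cos\varphi)$. Since $p$ is not in the lune of $qr$, we have
$\varphi>\theta(qr)$. For the other face on $qr$, the corresponding angle is
$\varphi-\theta(qr)$. That face has $p$ in the interior of its circumdisk and
has a smaller circumcircle, a contradiction.

It follows that the convex hull of the vertices is an ideal polyhedron with
graph $H$ and exterior dihedral angles $\theta$. By Rivin's theorem, $\alpha$
determines the vertices up to a M\"obius transformation. By
Lemma~\ref{lem:triangle} it then determines the arcs.
\end{proof}

\section{Four-connected triangulations}

We now deform the initial drawing. The next two lemmas describe what happens
when the vertices of a set $Z$ become much closer to each other than to the
rest of the graph.

\begin{lemma}
\label{lem:two}
Let $Z$ be a set of at least two vertices of a triangulation, and suppose that
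some edge has neither endpoint in $Z$. Then at least two vertices of $Z$ have a
corner cut by $Z$.
\end{lemma}

\begin{proof}
Delete $Z$, and let $K$ be a remaining component that contains an edge. Each
vertex $k\in K$ has a neighbor outside $Z$. So in the cyclic order around $k$,
the neighbors that belong to $Z$ form runs, separated by neighbors outside $Z$.
The first and last vertices of a run each form a face with $k$ and another
vertex outside $Z$. Hence each of them has a cut corner.

Suppose that for some $v\in Z$, no vertex of $Z\setminus\{v\}$ has a cut
corner. Then every run consists of $v$ alone, so every edge leaving $K$ ends at
$v$. Deleting $v$ then separates $K$ from $Z\setminus\{v\}$, which is
impossible because triangulations are 2-connected.
\end{proof}

\begin{lemma}
\label{lem:collapse}
Let $\Gamma_j$ be a sequence of arc drawings of a triangulation, whose angles
converge to a feasible assignment $\alpha$. Suppose that the vertices of $Z$
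converge to distinct points of $\mathbb{C}$, and that all other vertices tend
to $\infty$. Then $L_\alpha(Z)\le2\pi$.
\end{lemma}

\begin{proof}
Let a face have a cut corner $\kappa$. We claim that it covers an angle of at
least $\alpha(\kappa)-o(1)$ on the circle $|z|=R$, as first $j$ and then $R$
tend to infinity. Different cut corners belong to different faces, and faces
have disjoint interiors, so the lemma follows from the claim.

If the face has two vertices in $Z$, then its three vertices have distinct
limits. By Lemma~\ref{lem:triangle} it converges to an arc triangle with angle
$\alpha(\kappa)$ at $\infty$. Far from the origin, this triangle is the region
between two rays whose directions differ by $\alpha(\kappa)$, as claimed.

If the face has one vertex in $Z$, at position $z_j$, let $\Delta_j$ be the arc
triangle with the same angles and with vertices $0,1,-1$, where $0$ corresponds
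to $z_j$. The triangles $\Delta_j$ converge to an arc triangle. The M\"obius
transformation from $\Delta_j$ to the face has the form
$\zeta\mapsto z_j+\zeta/(p_j\zeta+q_j)$. The images of $1$ and $-1$ tend to
$\infty$, so $p_j,q_j\to0$. The inverse transformation is
\[
z\mapsto\frac{q_j(z-z_j)}{1-p_j(z-z_j)}.
\]
On the circle $|z|=R$ this is asymptotic to the similarity
$z\mapsto q_j(z-z_j)$, whose ratio tends to zero. Near $0$ the triangles
$\Delta_j$ are uniformly asymptotic to sectors of angle $\alpha(\kappa)$, and
the claim again follows.
\end{proof}

A system of \emph{demands} gives a positive number $m(\kappa)$ to each of some
set of corners, with total at most $\pi$ at each vertex. A drawing \emph{meets}
the demands if each of these corners has angle at least $m(\kappa)$. In order
to fit pieces together later, we also prescribe the angles at the outer
vertices exactly.

\begin{theorem}
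\label{thm:4con}
Let $H$ be $K_4$ or a 4-connected triangulation, with outer face $abc$.
Prescribe positive angles for all corners at $a$, $b$, and $c$, summing to
$2\pi$ at each of them, with angles at least $\pi$ in the outer face. Let
demands be given for all corners at the other vertices. Then $H$ has an arc
drawing that has the prescribed angles, meets the demands, and has all angles
of its inner faces at most $\pi$.
\end{theorem}

\begin{proof}
Consider the arc drawings of $H$ with positive angles in which $a,b,c$ lie at
$0,1,\infty$. Choose one incident face for each edge. By
Lemma~\ref{lem:triangle}, a drawing is determined by the positions of the $n-3$
inner vertices and the bulges of the $3n-6$ edges in their chosen faces. A
small change in these coordinates creates no crossings, because the angles are
positive. So the drawings form an open set $U\subset\mathbb{R}^{5n-12}$. The
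angle assignment $\alpha(\Gamma)$ of a drawing $\Gamma\in U$ depends
continuously on $\Gamma$.

\medskip\noindent\emph{The target angles.}
We associate with $\Gamma$ a second assignment $\beta(\Gamma)$. At $a$, $b$,
and $c$ it uses the prescribed angles. For an inner vertex $v$, apply a
M\"obius transformation that sends $v$ to $\infty$. If $\kappa$ is the corner
at $v$ of a face $uvw$, let $h(\kappa)>0$ be the distance between the images of
$u$ and $w$. Set
\begin{equation}
\label{eq:target}
\beta(\Gamma)(\kappa)=\min\Bigl\{\pi,\;m(\kappa)+\frac{\lambda}{h(\kappa)}\Bigr\},
\end{equation}
where $\lambda>0$ is chosen to make the angles at $v$ sum to $2\pi$. This sum
is at most $\pi$ when $\lambda=0$, and increases strictly until it reaches
$\pi\deg v\ge3\pi$. So $\lambda$ exists, is unique, and varies continuously. A
different choice of transformation multiplies all distances $h(\kappa)$ at $v$
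by a common factor, which $\lambda$ absorbs. Thus $\beta(\Gamma)$ is continuous
and M\"obius invariant.

It suffices to find a drawing with $\alpha(\Gamma)=\beta(\Gamma)$. We consider
the equations
\begin{equation}
\label{eq:homotopy}
\alpha(\Gamma)=(1-t)\,\alpha_0+t\,\beta(\Gamma),\qquad 0\le t\le1.
\end{equation}
The difference of the two sides lies in a vector space of dimension $5n-12$. By
Lemma~\ref{lem:start} there is exactly one solution for $t=0$, and $\alpha$ is
injective near it. By degree theory, it remains only to prove that the set of
solutions $(\Gamma,t)$ is compact.

\medskip\noindent\emph{Limits of solutions.}
Let $\epsilon>0$ be the smallest of the demands and prescribed angles. Every
assignment $\beta(\Gamma)$ has angles in $[\epsilon,\pi]$ on the inner faces,
and fixed angles in $[\pi,2\pi)$ on the outer face. Since feasibility is a
convex condition, the right side of~\eqref{eq:homotopy} stays within a compact
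set of feasible assignments.

Take a sequence of solutions $(\Gamma_j,t_j)$. Passing to a subsequence, we may
assume that $t_j\to t$, that $\beta(\Gamma_j)\to\beta_*$, and that each vertex
converges on the sphere. The angles of $\Gamma_j$ then converge to the feasible
assignment $\alpha_*=(1-t)\alpha_0+t\beta_*$. If the limits of the vertices are
distinct, the faces converge to arc triangles by Lemma~\ref{lem:triangle}. By
Lemma~\ref{lem:glue} the limit is a drawing in $U$, and by continuity it is a
solution.

Suppose instead that two or more vertices have the same limit. The set of all
vertices with this limit includes at most one of $a,b,c$. Apply a fixed
M\"obius transformation to make the limit finite. Then translate and scale each
$\Gamma_j$ so that a closest pair of this set lies at distance one, with one
member at the origin. After passing to another subsequence, the vertices of
some set $Z$ converge to distinct points of $\mathbb{C}$, and all others tend
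to $\infty$. The set $Z$ has at least two members, and includes at most one of
$a,b,c$. By Lemma~\ref{lem:collapse}, $L_{\alpha_*}(Z)\le2\pi$. By
Lemma~\ref{lem:start}, $L_{\alpha_0}(Z)>2\pi$. We will reach a contradiction by
showing that $L_{\beta_*}(Z)>2\pi$ as well.

\medskip\noindent\emph{Excluding a collapse.}
Let $v\in Z$ have at least one cut corner. We claim that its cut corners have
total angle at least $\pi$ in $\beta_*$. If $v$ is an outer vertex, then its
corner in the outer face is cut, and has angle at least $\pi$.

If $v$ is an inner vertex, at position $z_v$, compute the distances $h(\kappa)$
using the map $z\mapsto1/(z-z_v)$. The images of the neighbors outside $Z$ tend
to $0$, while those of the neighbors in $Z$ have distinct nonzero limits. So
$h(\kappa)\to0$ for the cut corners at $v$, and $h(\kappa)$ has a positive
limit for the other corners. If a cut corner receives the value $\pi$
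in~\eqref{eq:target} for infinitely many $j$, the claim holds. Otherwise, for
large $j$ and a cut corner $\kappa$ we have $\lambda<\pi h(\kappa)$, so
$\lambda\to0$. In the limit, the uncut corners then receive only their demands,
which total at most $\pi$. The cut corners receive the rest, proving the claim.

An edge of the outer face avoids $Z$, so by Lemma~\ref{lem:two} the claim
applies to two vertices of $Z$. If some face has exactly two vertices in $Z$,
its third corner is also cut, and $L_{\beta_*}(Z)\ge2\pi+\epsilon$. If there is
no such face, then a face with all three vertices in $Z$ could be adjacent only
to faces of the same kind, so there are none of these either. In that case
every corner at a vertex of $Z$ is cut, and $L_{\beta_*}(Z)\ge4\pi$. Both cases
give the contradiction.
\end{proof}

Following a family of configurations while ruling out its degenerations is the
classical way to realize hyperbolic polyhedra with given angles; see, for
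instance,~\cite{Riv}. Fixed-point arguments in which the prescribed data depend
on the configuration also occur in Schramm's work on packings~\cite{Sch}. The
ingredient particular to our problem is rule~\eqref{eq:target}. It lets the
deformation continue even when the circumdisks stop being empty, so the final
drawing need not come from a convex polyhedron.

\section{Graphs with separating triangles}

A \emph{separating triangle} is a 3-cycle with vertices both inside and outside
it. A triangulation with at least four vertices and no separating triangle is
either $K_4$ or 4-connected. Because an arc triangle is determined up to a
M\"obius transformation by its angles, we can draw the inside of a separating
triangle after the outside has been fixed.

\begin{lemma}
\label{lem:fill}
Let $G$ be a triangulation with demands on all corners of its inner faces. Let
$\Delta$ be an arc triangle whose angles are at most $\pi$, and at least the
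total demands at the three corresponding outer vertices of $G$. Then $G$ has an
arc drawing that meets the demands and whose inner faces tile $\Delta$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices; there is nothing to prove when $G$
is a triangle. Otherwise, form $H$ by deleting all vertices that lie inside
separating triangles. Then $H$ is $K_4$ or 4-connected. Give each corner of an
inner face of $H$ the total demand of the corners of $G$ that it contains.

Divide each angle of $\Delta$ among the inner corners of $H$ at the
corresponding outer vertex, giving each corner at least its demand. The
remaining angle at that vertex, which is at least $\pi$, goes to the outer
face. Draw $H$ with these prescribed angles using Theorem~\ref{thm:4con}. The
complement of its outer face has the same angles as $\Delta$, so by
Lemma~\ref{lem:triangle} a M\"obius transformation takes it to $\Delta$.

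Each inner face of $H$ is now an arc triangle whose angles are at most $\pi$
and at least their demands. By induction, we can fill it with the part of $G$
that it encloses.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be a simple plane graph, and give each corner a positive target angle,
so that the targets at each vertex sum to at most $2\pi$. Then $G$ has an arc
drawing in which every angle is at least half of its target. In particular, $G$
has an arc drawing in which all angles at each vertex $v$ are at least
$\pi/\deg v$.
\end{theorem}

\begin{proof}
Extend $G$ to a triangulation, adding vertices if it has fewer than three. Each
original corner is divided into one or more new corners; share half of its
target equally among them as their demands. At vertices that had no incident
edges, choose arbitrary demands with total at most $\pi$.

Apply Lemma~\ref{lem:fill}, taking $\Delta$ to be a round disk with three
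marked boundary points, so that its angles are all $\pi$. The corners of the
outer face also have angle $\pi$, so their demands are met too. Finally, erase
everything that was added. The last statement of the theorem is the case in
which all targets at $v$ equal $2\pi/\deg v$.
\end{proof}

\section{Planar 3-trees}

A \emph{planar 3-tree} is built from a triangle by repeatedly adding a vertex
inside a face and joining it to the three vertices of that face. These graphs
already show that the constant in Theorem~\ref{thm:main} is the right one.

\begin{theorem}
\label{thm:tight}
For every $d\ge11$ and $\epsilon>0$, there is a planar 3-tree of maximum degree
at most $d$ such that every crossing-free drawing of it with one circular arc
per edge has an angle smaller than $\pi/(d-9)+\epsilon$.
\end{theorem}

The graph is a long chain of overlapping copies of $K_4$, with most of the
edges at each vertex of the chain packed into a single corner. If all of these
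corners were wider than $\pi$, the chain would need an average angle of almost
$\pi$ per vertex in its other corners. The details are in the appendix.

\section{Conclusions}

Let $\rho(d)$ be the infimum, over planar graphs of maximum degree at most $d$,
of the best angular resolution of a crossing-free drawing with one circular arc
per edge. Theorems~\ref{thm:main} and~\ref{thm:tight} give
\[
\frac{\pi}{d}\le\rho(d)\le\frac{\pi}{d-9}\qquad(d\ge11).
\]
A single arc per edge therefore matches the order of resolution previously
obtained with two arcs or with bends. It is better in the worst case than
straight edges by a factor of at least $d^{1/2-o(1)}$. The guarantee is also
local: a vertex of low degree has large angles regardless of the degrees of the
other vertices.

Our proof establishes existence and does not give an efficient algorithm. It
would be of interest to know whether the solutions of~\eqref{eq:homotopy} can
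be followed numerically in polynomial time. Polynomial area cannot be expected,
in view of the lower bound of Cheng et al.~\cite{CDGK}. The exact value of
$\rho(d)$ remains open, as does the question of whether a fraction larger than
one half is attainable for 4-connected graphs.

\begin{thebibliography}{99}

\bibitem{AAACJR}
O.~Aichholzer, W.~Aigner, F.~Aurenhammer, K.~\v{C}ech Dobi\'a\v{s}ov\'a,
B.~J\"uttler, and G.~Rote.
Triangulations with circular arcs.
\emph{J. Graph Algorithms Appl.} 19(1):43--65, 2015.

\bibitem{CDGK}
C.~C. Cheng, C.~A. Duncan, M.~T. Goodrich, and S.~G. Kobourov.
Drawing planar graphs with circular arcs.
\emph{Discrete Comput. Geom.} 25(3):405--418, 2001.

\bibitem{Dei}
K.~Deimling. \emph{Nonlinear Functional Analysis}, Chapter~1. Springer, 1985.

\bibitem{DS}
M.~B. Dillencourt and W.~D. Smith.
Graph-theoretical conditions for inscribability and Delaunay realizability.
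\emph{Discrete Math.} 161:63--77, 1996.

\bibitem{DEGKLN}
C.~A. Duncan, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, M.~L\"offler, and
M.~N\"ollenburg.
Planar and poly-arc Lombardi drawings.
\emph{J. Comput. Geom.} 9(1):328--355, 2018.

\bibitem{DEGKN}
C.~A. Duncan, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and M.~N\"ollenburg.
Lombardi drawings of graphs.
\emph{J. Graph Algorithms Appl.} 16(1):85--108, 2012.

\bibitem{Epp12}
D.~Eppstein. Planar Lombardi drawings for subcubic graphs.
In \emph{Graph Drawing (GD 2012)}. arXiv:1206.6142.

\bibitem{Epp21}
D.~Eppstein.
Bipartite and series-parallel graphs without planar Lombardi drawings.
\emph{J. Graph Algorithms Appl.} 25(1), 2021.

\bibitem{EFO}
D.~Eppstein, D.~Frishberg, and M.~C. Osegueda.
Angles of arc-polygons and Lombardi drawings of cacti.
\emph{Comput. Geom.} 112:101982, 2023.

\bibitem{GT}
A.~Garg and R.~Tamassia.
Planar drawings and angular resolution: algorithms and bounds.
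In \emph{European Symposium on Algorithms (ESA 1994)}, pp.~12--23.

\bibitem{GM}
C.~Gutwenger and P.~Mutzel.
Planar polyline drawings with good angular resolution.
In \emph{Graph Drawing (GD 1998)}, pp.~167--182.

\bibitem{MP}
S.~Malitz and A.~Papakostas. On the angular resolution of planar graphs.
\emph{SIAM J. Discrete Math.} 7(2):172--183, 1994.

\bibitem{Miy}
H.~Miyata. A new upper bound for angular resolution. arXiv:2309.08401, 2023.

\bibitem{Riv}
I.~Rivin. A characterization of ideal polyhedra in hyperbolic 3-space.
\emph{Ann. of Math.} 143(1):51--70, 1996.

\bibitem{Sch}
O.~Schramm. Existence and uniqueness of packings with specified combinatorics.
\emph{Israel J. Math.} 73:321--341, 1991.

\end{thebibliography}

\appendix
\section{Planar 3-trees that force small angles}

There are three ways to split the vertices of $K_4$ into two pairs. The corner
at $v$ of the face that omits $u$ is cut by exactly one of these splits, the
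one that pairs $u$ with $v$. The following lemma constrains the total angles
cut by the three splits.

\begin{lemma}
\label{lem:k4}
In an arc drawing of $K_4$ with positive angles, if two of the splits cut a
total angle greater than $2\pi$, then so does the third.
\end{lemma}

\begin{proof}
Label the vertices so that $124$, $234$, and $314$ are positively oriented
faces. Send vertex $4$ to $\infty$, and let $z_1,z_2,z_3$ be the positions of
the others. Write $\theta_i$ for the value of $\theta$ on the edge $i4$.
By~\eqref{eq:cut}, $\theta_1+\theta_2+\theta_3=2\pi$, and the split that pairs
$i$ with $4$ cuts a total angle of $4\pi-2\theta_i$.

Let $\psi$ and $\psi'$ be the bulges of edge $14$ in faces $124$ and $314$. By
Lemma~\ref{lem:triangle}, this edge is a ray from $z_1$ whose direction equals
both $\arg(z_2-z_1)+\pi/2+\psi$ and $\arg(z_1-z_3)+\pi/2-\psi'$. Hence
\[
\theta_1\equiv\arg\frac{z_1-z_3}{z_2-z_1}\pmod{2\pi},
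\]
and cyclically for $\theta_2$ and $\theta_3$. The three numbers $\sin\theta_i$
therefore have the same sign, determined by the orientation of the straight
triangle $z_1z_2z_3$. They all vanish if this triangle is degenerate.

Suppose that $\theta_2,\theta_3<\pi$, so that $\theta_1>0$. Every split cuts a
positive total angle, so $\theta_1<2\pi$ and $\theta_2+\theta_3>0$. One of
$\theta_2,\theta_3$ then lies in $(0,\pi)$, and all three sines are positive.
Thus $\theta_1<\pi$, as required.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:tight}:}
Fix a positive integer $N$. Take vertices $x_{-2},\dots,x_{2N+5}$, and join two
of them whenever their indices differ by at most three. This graph is a planar
3-tree. Apart from one face at each end, its faces are the triangles
$x_ix_{i+1}x_{i+3}$ and $x_ix_{i+2}x_{i+3}$. For $1\le j\le2N+2$, the neighbors
of $x_j$ occur in the cyclic order
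\[
x_{j+1},\ x_{j+3},\ x_{j+2},\ x_{j-1},\ x_{j-3},\ x_{j-2}
\]
or its reverse. We designate one \emph{heavy} corner at each such $x_j$. It
lies between $x_{j+2}$ and $x_{j-1}$ if $j$ is odd, and between $x_{j-2}$ and
$x_{j+1}$ if $j$ is even.

Consider any arc drawing with positive angles, and let $\gamma$ be the smallest
angle of a heavy corner. We claim that
\begin{equation}
\label{eq:heavy}
\gamma<\pi\Bigl(1+\frac1{N+1}\Bigr).
\end{equation}
We may assume that $\gamma>\pi$. For $k=2,4,\dots,2N$, consider the drawing of
the copy of $K_4$ on $x_{k-1},x_k,x_{k+1},x_{k+2}$. The cyclic orders above
show that the heavy corners at $x_{k-1}$ and $x_k$ lie in the face of this
$K_4$ that omits $x_{k+2}$. Likewise, those at $x_{k+1}$ and $x_{k+2}$ lie in
the face that omits $x_{k-1}$. So the split that pairs $x_{k-1}$ with $x_{k+2}$
cuts two corners of angle at least $\gamma$, and so does the split that pairs
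$x_k$ with $x_{k+2}$. By Lemma~\ref{lem:k4}, the split that pairs $x_{k-1}$
with $x_k$ cuts a total angle greater than $2\pi$.

Add these $N$ totals. Each vertex $x_j$ contributes at most two wedges to the
sum:
\begin{itemize}
\item If $j$ is even, they are the wedge from $x_{j+1}$ through $x_{j+3}$ to
$x_{j+2}$, and the wedge from $x_{j-3}$ to $x_{j-2}$.
\item If $j$ is odd, they are the wedge from $x_{j+3}$ to $x_{j+2}$, and the
wedge from $x_{j-1}$ through $x_{j-3}$ to $x_{j-2}$.
\end{itemize}
In both cases the two wedges are disjoint from each other and from the heavy
corner. Therefore $2\pi N<(2N+2)(2\pi-\gamma)$, which is~\eqref{eq:heavy}.

It remains to fill the heavy corners with edges. They belong to distinct faces.
In a face $vww'$ with its heavy corner at $v$, insert $d-10$ new vertices: put
$y_1$ in $vww'$, put $y_2$ in $vw'y_1$, and put each later $y_{i+1}$ in
$vy_{i-1}y_i$. The graph remains a planar 3-tree. The new vertices have degree
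at most five, the degree of $v$ grows by $d-10$, and the degrees of $w$ and
$w'$ grow by at most two. The filled faces all have the form
$x_ix_{i+1}x_{i+3}$ or $x_ix_{i+2}x_{i+3}$ with $i$ even, and have their heavy
corner at the middle index. So each vertex plays the role of $w$ or $w'$ at
most twice, and the maximum degree is at most $6+(d-10)+4=d$.

The resulting graph is 3-connected, so all of its crossing-free drawings on the
sphere have the same embedding, up to reflection. A drawing with a zero angle
satisfies the theorem trivially. In any other drawing, some heavy corner
satisfies~\eqref{eq:heavy}. The new edges divide that corner into $d-9$ angles,
one of which is smaller than $\pi(1+1/(N+1))/(d-9)$. Taking $N$ large enough
proves the theorem.\hspace*{\fill}\qed

\end{document}
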